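\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{palatino,amsmath,amssymb,amsthm,enumitem,cite,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\mN}{\mathsf{N}}
\newcommand{\mZ}{\mathsf{Z}}
\newcommand{\mP}{\mathsf{P}}
\newcommand{\mQ}{\mathsf{Q}}
\newcommand{\mG}{\mathsf{G}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CNS}{\mathcal{C}^{\mathrm{NS}}}
\newcommand{\Rdir}{\mathcal{R}_{\mathrm{dir}}}
\DeclareMathOperator{\osc}{osc}
\allowdisplaybreaks

\title{The Capacity Region of Discrete Memoryless Networks\\ with Non-Signaling Assistance}
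\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The capacity region of an arbitrary discrete memoryless network is characterized when all nodes share non-signaling (NS) assistance. Any node may transmit, receive and relay, and each message may have any set of destinations. This extends the theorems of Yao and Jafar for broadcast and multiple access channels. In general, the characterization optimizes single-letter mutual informations over a rule that assigns an input distribution to each channel law. For every single-hop network, including the interference channel with any number of users, one input distribution suffices, and the region is the directed cut-set bound minimized over joint laws with the given marginals. The directed cut-set bound itself is the NS-assisted capacity region of deterministic networks, networks of independent links, the relay channel and the two-way channel.
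\end{abstract}

\section{Introduction}

The capacity region of a network depends on what its nodes may share before communication begins. A generous choice is to allow every \emph{non-signaling} (NS) resource, that is, every device that cannot convey information without the channel. The resulting region bounds what can be achieved with shared randomness or entanglement. It has also turned out to be more tractable than the classical region.

For a point-to-point channel, NS assistance leaves the capacity unchanged \cite{Matthews}. Quek and Shor \cite{QuekShor} found interference channels for which it helps, and Fawzi and Ferm\'e studied the multiple access channel (MAC) \cite{FFMAC} and the broadcast channel (BC) \cite{FFBC}. Yao and Jafar proved that the NS-assisted capacity region of the BC with private messages is Sato's region \cite{YJBC,Sato}. They subsequently showed that the region of the MAC is given by the classical inequalities with dependent inputs \cite{YJMAC}. These two theorems concern one hop, with either one transmitter or one receiver. To our knowledge, no characterization was available for the two-user interference channel, the relay channel, or the two-way channel.

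Our main result (Theorem \ref{thm:main}) characterizes the NS-assisted capacity region of \emph{every} discrete memoryless network. Its inequalities are indexed by ordered partitions of the nodes, and have the form of the directed cut-set bound that Kamath and Kim \cite{KamathKim} proved for classical codes. They are imposed for the true channel and also for hypothetical channels, and the input distribution may vary with the channel subject to a locality condition. Theorem \ref{thm:explicit} reduces this description to a finite-dimensional formula for all single-hop networks and for several large classes of multi-hop networks. The capacity theorems of \cite{YJBC,YJMAC} are special cases.

The achievability proof starts from the \emph{authentication solution} of \cite{YJCSIT,YJBC}. A box generates random channel inputs, and hands a destination its messages if the channel outputs pass a test. Such a box is slightly signaling, and \cite{YJBC,YJMAC} correct it by calculations tailored to the BC and the MAC. We use a general correction (Lemma \ref{lem:repair}): a box whose signaling is small for every order in which its ports might be queried is nearly dominated by an exact NS box. The ordered partitions arise from these query orders. Relays require a second idea, because the box must adapt its input distribution to the channel it observes. It forecasts that channel at many time scales at once, as in \cite{Drucker,QiaoValiant}, and a set of nodes uses the observations of another node only after that node has visibly influenced it.

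\section{Preliminaries}

\subsection{Sets and channels}
We write $[n]=\{1,\ldots,n\}$, and logarithms are to base $2$. There are $K$ nodes. Node $k$ has finite input and output alphabets $\cX_k$ and $\cY_k$, either of which may be a singleton. Let $\cX=\prod_k\cX_k$ and $\cY=\prod_k\cY_k$. For $C\subseteq[K]$, write $x_C=(x_k)_{k\in C}\in\cX_C$ and $C^c=[K]\setminus C$. The set of pmfs on $\cX$ is $\mathcal{P}(\cX)$, and $\mP_C$ is the marginal of $\mP$ on $\cX_C$.

Let $\cQ$ be the set of all channels from $\cX$ to $\cY$. For $\mQ\in\cQ$, let $\mQ_C(y_C\mid x)$ be its marginal on $\cY_C$. The distance $\|\mQ-\mQ'\|$ is the largest total variation distance between $\mQ(\cdot\mid x)$ and $\mQ'(\cdot\mid x)$ over $x\in\cX$. A set $C$ is \emph{autonomous} for $\mQ$ if $\mQ_C(\cdot\mid x)$ depends only on $x_C$. The set $[K]$ is autonomous, and so is any intersection of autonomous sets.

\subsection{Information measures}
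Let $\pi=(U_1,\ldots,U_r)$ be an ordered partition of $[K]$. Write $U_{<i}=\bigcup_{j<i}U_j$, and define $U_{\le i}$ and $U_{>i}$ similarly. For $(X,Y)\sim\mP\mQ$, define
\begin{align}
\Phi_\pi(\mP,\mQ)\triangleq\sum_{i=1}^r I(X_{U_i};Y_{U_{<i}}\mid X_{U_{<i}})
=\sum_{i=1}^r I(X_{U_{>i}};Y_{U_i}\mid X_{U_{\le i}},Y_{U_{<i}}). \label{eq:Phi}
\end{align}
By the chain rule, both sums equal $\sum_{j<i}I(X_{U_i};Y_{U_j}\mid X_{U_{<i}},Y_{U_{<j}})$. The function $\Phi_\pi$ is continuous, with values in $[0,\log|\cX|]$.

Let $\cQ_\pi$ be the convex set of channels for which every $U_{\le i}$ is autonomous. These are exactly the products $\prod_i\widetilde\mQ_i(y_{U_i}\mid x_{U_{\le i}},y_{U_{<i}})$. Optimizing each factor separately gives
\begin{align}
\min_{\widetilde\mQ\in\cQ_\pi}D(\mQ\Vert\widetilde\mQ\mid\mP)
=\sum_i H(Y_{U_i}\mid X_{U_{\le i}},Y_{U_{<i}})-H(Y\mid X)=\Phi_\pi(\mP,\mQ), \label{eq:var}
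\end{align}
where $D(\cdot\Vert\cdot\mid\mP)$ is the conditional relative entropy. Hence $\Phi_\pi$ is concave in $\mP$ and, by joint convexity of relative entropy, convex in $\mQ$.

\subsection{Types}
We use two standard counting bounds for sequences of length $\ell$ \cite[Ch.~2]{CK}. A type $\mP$ on $\cX$ is shared by at least $(\ell+1)^{-|\cX|}2^{\ell H(\mP)}$ sequences. Given a sequence $v^\ell$, at most $2^{\ell H(U\mid V)}$ sequences $u^\ell$ have a prescribed joint type with it, where the entropy is evaluated under that joint type.

\section{Problem formulation}

\subsection{Non-signaling assisted discrete memoryless network}
A network is a channel $\mN\in\cQ$ together with a finite set $\cM$ of messages. Each $m\in\cM$ has one source node and a nonempty set of other nodes as destinations. The messages $W_m$ are independent, and $W_m$ is uniform on $[M_m]$.

Since a node may alternate between receiving and transmitting, we use sequential NS correlations \cite{Gallego,YJCSIT}. Consider a box with \emph{ports} $(k,j)\in[K]\times[T]$. Port $(k,j)$ takes an input $a_{k,j}$ and returns an output $o_{k,j}$, both from finite sets. A \emph{truncation} $t\in\{0,\ldots,T\}^K$ \emph{retains} the ports $(k,j)$ with $j\le t_k$. Write $a_t,o_t$ for the retained inputs and outputs. For a function $\mG(o\mid a)$, let $\mG_t(o_t\mid a)$ be its sum over the outputs that are not retained. A conditional pmf $\mZ(o\mid a)$ is an \emph{NS box} if
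\begin{align}
\mZ_t(o_t\mid a)\text{ depends on $a$ only through $a_t$, for every truncation $t$.} \label{eq:NS}
\end{align}

An NS-assisted coding scheme for $n$ channel uses is an NS box with $T=n+1$. Node $k$ enters the messages of which it is the source at port $(k,1)$. For $i\in[n]$, it obtains $X_{k,i}$ from port $(k,i)$, transmits it, and enters the channel output $Y_{k,i}$ at port $(k,i+1)$. Port $(k,n+1)$ returns an estimate $\widehat W_{k,m}$ of each message $m$ destined for $k$. The joint distribution is
\begin{align}
\Pr(w,x^n,y^n,\widehat w)=\Big(\prod_m M_m\Big)^{-1}\mZ(x^n,\widehat w\mid w,y^n)\prod_{i=1}^n\mN(y_i\mid x_i). \label{eq:joint}
\end{align}

\begin{remark}[Single-hop networks]
A network is \emph{single-hop} if each node is a transmitter ($|\cY_k|=1$) or a receiver ($|\cX_k|=1$). A transmitter then has a nontrivial input only at its first port, and a receiver has a nontrivial output only at its last port. Thus \eqref{eq:NS} is the usual $K$-partite NS condition, and the model agrees with those of \cite{YJBC,YJMAC}.
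\end{remark}

\subsection{Achievable rate tuples and capacity region}
Let $P_e$ be the probability that some estimate is wrong. A tuple $R\in\mathbb{R}_{\ge0}^{\cM}$ is achievable if some sequence of schemes has $P_e\to0$ and $\liminf_n\frac1n\log M_m\ge R_m$ for all $m$. The closure of the set of achievable tuples is denoted by $\CNS(\mN)$. For $\cE\subseteq\cM$, write $R(\cE)=\sum_{m\in\cE}R_m$.

\section{Results}

\subsection{NS-assisted capacity region of a general network}
Let $\cA_k$ be the smallest set that contains $k$ and is autonomous for $\mN$. It is the part of the network that can affect node $k$. A channel $\mQ\in\cQ$ is \emph{faithful to $k$} if $\mQ_{\cA_k}=\mN_{\cA_k}$.

Let $\cM(\pi,\mQ)$ be the set of messages that have a destination $k$ such that $\mQ$ is faithful to $k$, and $k$ lies in a strictly earlier part of $\pi$ than the source. Write $\cM(\pi)=\cM(\pi,\mN)$.

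An \emph{input policy} is a continuous map $p\colon\cQ\to\mathcal{P}(\cX)$ such that
\begin{align}
p(\mQ)_C=p(\mQ')_C\quad\text{whenever $C$ is autonomous for $\mQ$ and $\mQ_C=\mQ'_C$.} \label{eq:policy}
\end{align}
In words, a set of nodes that hears nothing from outside cannot adapt to what happens outside.

\begin{theorem}[NS-assisted network capacity region]\label{thm:main}
For every discrete memoryless network, $\CNS(\mN)$ is the closure of the set of $R\in\mathbb{R}_{\ge0}^{\cM}$ for which some input policy $p$ satisfies
\begin{align}
R(\cM(\pi,\mQ))\le\Phi_\pi(p(\mQ),\mQ)\quad\text{for all ordered partitions $\pi$ and all $\mQ\in\cQ$.} \label{eq:main}
\end{align}
\end{theorem}
\noindent Achievability is proved in Section \ref{sec:ach}, and the converse in Appendix \ref{app:converse}.

\subsection{Explicit capacity regions}
For many networks the policy can be eliminated. Let $\Gamma$ be the set of $\mQ\in\cQ$ with $\mQ_{\{k\}}=\mN_{\{k\}}$ for all $k$. Define the directed cut-set region (cf.\ \cite{KamathKim})
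\begin{align}
\Rdir(\mN)\triangleq\bigcup_{\mP\in\mathcal{P}(\cX)}\big\{R\ge0\colon R(\cM(\pi))\le\Phi_\pi(\mP,\mN),\ \forall\pi\big\}.
\end{align}

\begin{theorem}\label{thm:explicit}
\begin{enumerate}[label=(\alph*)]
\item For every single-hop network,
\begin{align}
\CNS(\mN)=\bigcup_{\mP\in\mathcal{P}(\cX)}\Big\{R\ge0\colon R(\cM(\pi))\le\min_{\mQ\in\Gamma}\Phi_\pi(\mP,\mQ),\ \forall\pi\Big\}. \label{eq:singlehop}
\end{align}
\item We have $\CNS(\mN)=\Rdir(\mN)$ in each of the following cases: $\cA_k=[K]$ for every destination $k$; the channel $\mN$ is deterministic; the network consists of independent point-to-point links.
\end{enumerate}
\end{theorem}

For independent links, the proof shows that $R\in\CNS(\mN)$ if and only if, for every $\pi$, the rate $R(\cM(\pi))$ is at most the total capacity of the links that run from a later part of $\pi$ to an earlier one. Thus edge-cut bounds of the network sharing type \cite{GNS} solve the NS-assisted multiple-unicast problem. Some other special cases follow.

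\begin{corollary}\label{cor:cases}
In each case below, $\CNS$ is the union, over all joint input pmfs, of the nonnegative tuples satisfying the stated inequalities.
\begin{enumerate}[label=(\roman*)]
\item BC with arbitrary private and common messages: for every set $\cK$ of receivers, the total rate of the messages with a destination in $\cK$ is at most $\min_{\mQ\in\Gamma}I(X;Y_{\cK})$.
\item MAC: $\sum_{k\in S}R_k\le I(X_S;Y\mid X_{S^c})$ for every set $S$ of senders.
\item Two-user interference channel:
\begin{align*}
R_1&\le I(X_1;Y_1\mid X_2),& R_1+R_2&\le I(X_1;Y_1)+\min_{\mQ\in\Gamma}I(X_2;Y_1,Y_2\mid X_1),\\
R_2&\le I(X_2;Y_2\mid X_1),& R_1+R_2&\le I(X_2;Y_2)+\min_{\mQ\in\Gamma}I(X_1;Y_1,Y_2\mid X_2).
\end{align*}
\item Relay channel $\mN(y_2,y_3\mid x_1,x_2)$: $R\le\min\{I(X_1,X_2;Y_3),\,I(X_1;Y_2,Y_3\mid X_2)\}$.
\item Two-way channel: $R_{1\to2}\le I(X_1;Y_2\mid X_2)$ and $R_{2\to1}\le I(X_2;Y_1\mid X_1)$.
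\end{enumerate}
\end{corollary}

Item (i) with private messages is \cite[Thm.~1]{YJBC}. Item (ii) is \cite[Thm.~1]{YJMAC}, whose time-sharing variable is unnecessary by concavity. Item (iv) is the cut-set bound, which classical codes do not always attain \cite{ARY}, and item (v) is Shannon's outer bound. Theorem \ref{thm:explicit} and Corollary \ref{cor:cases} are proved in Appendix \ref{app:explicit}.

\subsection{A key lemma}
A \emph{schedule} $\sigma$ of a truncation $t$ is a linear order on the retained ports in which the ports of each node appear in increasing order. Number the retained ports $1,\ldots,L$ according to $\sigma$. For a nonnegative function $\psi(o_t\mid a_t)$, define
\begin{align}
\|\psi\|_\sigma\triangleq\max_{a_1}\sum_{o_1}\max_{a_2}\sum_{o_2}\cdots\max_{a_L}\sum_{o_L}\psi(o_t\mid a_t).
\end{align}
This quantity is monotone, homogeneous and subadditive in $\psi$. We use two further elementary properties.
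\begin{enumerate}[label=N\arabic*:]
\item Suppose that the components of the inputs and outputs are split into disjoint groups, and $\psi$ is a product of one nonnegative factor per group. Then $\|\psi\|_\sigma$ is the product of the norms of the factors, each taken over its own variables.
\item Moving a maximum to the right of a sum cannot decrease the value.
\end{enumerate}
Let $\osc_t\mG(o_t\mid a_t)$ be the maximum minus the minimum of $\mG_t(o_t\mid a)$ over the inputs that are not retained. A box is NS exactly when all these oscillations vanish.

\begin{lemma}[Correction to an exact NS box]\label{lem:repair}
There is a constant $c$, depending only on $K$ and $T$, with the following property. If a conditional pmf $\mG$ satisfies $\|\osc_t\mG\|_\sigma\le\eta$ for every truncation $t$ and every schedule $\sigma$ of $t$, then some NS box $\mZ$ satisfies $\mZ\ge\mG/(1+c\eta)$ pointwise.
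\end{lemma}
\begin{proof} See Appendix \ref{app:repair}. \end{proof}

The constant does not depend on the alphabets, so a port may carry a whole block of symbols. Related conversions for one-round games, starting from the sub-non-signaling strategies of Lancien and Winter \cite{LW}, appear in the work of Holden and Kalai \cite{HK}. The use of a component of small weight to absorb corrections also appears in \cite{YJMAC}.

\subsection{Comparison with a fixed input distribution}
Constant maps are input policies, but they do not suffice in Theorem \ref{thm:main}. Let node $1$ send three bits $(A,A',A'')$. Node $2$ receives $Y_2=A'$ and sends a bit $X_2$. Node $3$ receives $Y_3=A$. Node $4$ receives $Y_4=A''$ if $X_2=A$, and a fresh uniform bit otherwise. Node $1$ has messages for nodes $3$ and $4$, of rates $R_3$ and $R_4$. A classical code achieves $(1,1)$ by setting $A'_i=A_{i+1}$ and $X_{2,i+1}=Y_{2,i}$.

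Now let $p$ be constant. With $\mQ=\mN$ and $\pi=(\{4\},\{1,2,3\})$, \eqref{eq:main} gives $R_4\le\Pr(X_2=A)$. The channel that replaces $Y_2$ by a constant is faithful to node $3$, and with $\pi=(\{2,3\},\{1,4\})$ it gives $R_3\le H(A\mid X_2)$. So $R_4=1$ would force $R_3=0$.

\section{Achievability of Theorem \ref{thm:main}}\label{sec:ach}
Fix $R$ and $p$ satisfying \eqref{eq:main}, and fix $\gamma>0$. Discard the messages with $R_m\le6\gamma$, and let $M_m=\lfloor2^{n(R_m-6\gamma)}\rfloor$ for the others. Since $\gamma$ is arbitrary, it suffices to construct schemes with these message sizes and $P_e\to0$.

\subsection{Towards an authentication solution: Local statistics}
For $U\subseteq[K]$, call a continuous function $f\colon\cQ\to[0,1]$ \emph{$U$-local} if $f(\mQ)=f(\mQ')$ whenever some $C\supseteq U$ is autonomous for $\mQ$ and $\mQ_C=\mQ'_C$. By \eqref{eq:policy}, each function $\mQ\mapsto p(\mQ)_U(x_U)$ is $U$-local.

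The authentication tests use
\begin{align}
\rho_k(\mQ)\triangleq\|\mQ_{\cA_k}-\mN_{\cA_k}\|,\qquad f_k(\mQ)\triangleq\min\{1,\rho_k(\mQ)/\delta\}\ge\rho_k(\mQ). \label{eq:fk}
\end{align}
We claim that $f_k$ is $\{k\}$-local for all sufficiently small $\delta\in(0,1]$. Let $C\ni k$ be autonomous for $\mQ$, with $\mQ_C=\mQ'_C$. If $\cA_k\subseteq C$, then $\rho_k(\mQ)=\rho_k(\mQ')$. Otherwise $C'=C\cap\cA_k$ is not autonomous for $\mN$, by minimality of $\cA_k$. Since $\mN_{C'}$ depends only on $x_{\cA_k}$, there are $x,x'$ that differ only on $\cA_k\setminus C$ and have $\mN_{C'}(\cdot\mid x)\ne\mN_{C'}(\cdot\mid x')$. The channel $\mQ_{C'}=\mQ'_{C'}$ does not distinguish $x$ from $x'$. Hence $\rho_k(\mQ)$ and $\rho_k(\mQ')$ are at least a positive constant that depends only on $(\mN,k,C)$. For $\delta$ below all these constants, $f_k(\mQ)=f_k(\mQ')=1$. Fix such a $\delta$.

The next lemma evaluates a local function on a sequence of channels in a way that is compatible with truncations.

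\begin{lemma}[Sequential localization]\label{lem:local}
Let $f$ be $U$-local, let $\epsilon>0$, and let $d\ge2K/\epsilon$ be an integer. There is a continuous $F\colon\cQ^d\to[0,1]$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $|F(\mQ^1,\ldots,\mQ^d)-\frac1d\sum_if(\mQ^i)|\le\epsilon$ for all $\mQ^1,\ldots,\mQ^d$.
\item Let $S_1\supseteq\cdots\supseteq S_{d+1}\supseteq U$. On the tuples in which each $\mQ^i(\cdot\mid x)$ depends only on $x_{S_i}$, the value of $F$ is determined by the marginals $\mQ^i_{S_{i+1}}$, $i\in[d]$.
\end{enumerate}
\end{lemma}
\begin{proof} See Appendix \ref{app:local}. \end{proof}

\subsection{Authentication solution}
The parameters are rationals $\beta,\epsilon\in(0,1)$ with $2\cdot3^K\epsilon<\beta/|\cX|$, and integers $d\ge2K/\epsilon$ and $g\ge2$. We use $B=d^g$ blocks of length $\ell$, so $n=B\ell$. Only $\ell$ will tend to infinity.

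\paragraph{Forecast.} For $0\le j\le g$, split $[B]$ into consecutive \emph{level-$j$ intervals} of length $d^j$. These form a $d$-ary tree. Let $\cI_j(b)$ be the level-$j$ interval containing $b$. Given $\bQ=(\mQ^1,\ldots,\mQ^B)\in\cQ^B$, let $\mQ^{\cI}$ be the average of $\mQ^b$ over $b\in\cI$.

For an interval $\cI$ of level $j\ge1$, let $\cJ_1(\cI),\ldots,\cJ_d(\cI)$ be the children, in order, of the level-$j$ interval immediately preceding $\cI$. If there is no such interval, interpret each $\mQ^{\cJ_i(\cI)}$ as $\mN$. The target input distribution for block $b$ is
\begin{align}
\overline\mP^b\triangleq\frac1{(g-1)d}\sum_{j=1}^{g-1}\sum_{i=1}^d p\big(\mQ^{\cJ_i(\cI_j(b))}\big).
\end{align}

For $U\ne\emptyset$ and $x_U\in\cX_U$, let $F_{U,x_U}$ be given by Lemma \ref{lem:local} for $p(\cdot)_U(x_U)$, with $d$ arguments. Let $F_k$ be given by the lemma for $f_k$, with $B$ arguments. Define a vector $z(\bQ)$ with coordinates
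\begin{align}
z_{b,U}(x_U)\triangleq\frac1{g-1}\sum_{j=1}^{g-1}F_{U,x_U}\big(\mQ^{\cJ_1(\cI_j(b))},\ldots,\mQ^{\cJ_d(\cI_j(b))}\big),\qquad z_k\triangleq F_k(\bQ).
\end{align}
The coordinates $z_{b,U}$ depend only on $\mQ^1,\ldots,\mQ^{b-1}$.

\paragraph{Rounding.} Let $\theta$ be uniform on $[0,1)$, and define the \emph{state} $\lambda=\epsilon\lfloor z(\bQ)/\epsilon+\theta\rfloor$ coordinatewise. Only finitely many states can arise, and they do not depend on $\ell$. The probability $\varphi_\lambda(\bQ)$ of state $\lambda$ is continuous in $\bQ$, because it is the length of an intersection of intervals with continuously varying endpoints. By Lemma \ref{lem:local}(i),
\begin{align}
\big|\lambda_{b,U}(x_U)-\overline\mP^b_U(x_U)\big|\le2\epsilon,\qquad\Big|\lambda_k-\frac1B\sum_bf_k(\mQ^b)\Big|\le2\epsilon. \label{eq:round}
\end{align}
Node $k$ \emph{accepts} in state $\lambda$ if $\lambda_k\le3\epsilon$.

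The rounded marginals need not be consistent, so we combine them by inclusion--exclusion. On functions of $x\in\cX$, let $\mathrm{av}_k$ average over the coordinate $x_k$, and let $\nabla_U=\prod_{k\in U}(\mathrm{id}-\mathrm{av}_k)\prod_{k\notin U}\mathrm{av}_k$. With $\lambda_{b,\emptyset}=1$, define
\begin{align}
\mP^b\triangleq\frac{\beta}{|\cX|}+(1-\beta)\sum_{U\subseteq[K]}\nabla_U\Big[\frac{\lambda_{b,U}(x_U)}{|\cX_{U^c}|}\Big]. \label{eq:Pb}
\end{align}
If each $\lambda_{b,U}$ is replaced by $\overline\mP^b_U$, the sum becomes $\sum_U\nabla_U\overline\mP^b=\overline\mP^b$. By \eqref{eq:round}, the actual sum differs from this by at most $2\cdot3^K\epsilon$ in each entry. Moreover, summing over $x_k$ annihilates every term with $k\in U$. We obtain two properties.
\begin{enumerate}[label=P\arabic*:]
\item $\mP^b$ is a pmf with positive rational entries, within total variation distance $2\beta$ of $\overline\mP^b$.
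\item The marginal $\mP^b_S$ depends only on the coordinates $\lambda_{b,U}$ with $U\subseteq S$.
\end{enumerate}

For $\cK\subseteq[K]$, let $R(\pi,\cK)$ be the total rate of the messages that have a destination in $\cK$ lying in an earlier part of $\pi$ than the source. We fix the parameters according to the following lemma.

\begin{lemma}[Forecast guarantee]\label{lem:forecast}
One can choose $\beta,\epsilon,d,g$ so that $K^2\log|\cX|\le\gamma B$ and the following holds. Let $\bQ\in\cQ^B$, let $\varphi_\lambda(\bQ)>0$, and let $\cK$ be the set of nodes that accept in state $\lambda$. If the sequence of ordered partitions $\pi_1,\ldots,\pi_B$ changes at most $K^2$ times, then
\begin{align}
\frac1B\sum_{b=1}^B\Phi_{\pi_b}(\mP^b,\mQ^b)\ge\min_bR(\pi_b,\cK)-4\gamma.
\end{align}
\end{lemma}
\begin{proof} See Appendix \ref{app:forecast}. \end{proof}

\paragraph{The box.} Take $\ell$ to be a multiple of the denominators of all the $\mP^b$, over all states. We define a box $\mG$ with $T=B+1$ ports per node. Port $(k,1)$ takes the messages of node $k$. For $b\in[B]$, port $(k,b)$ returns a block $x_k^{(b)}\in\cX_k^\ell$, and port $(k,b+1)$ takes a block $y_k^{(b)}\in\cY_k^\ell$. The last port returns the estimates, each in $[M_m]\cup\{\perp\}$.

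Let $\widehat\mQ^b$ be the conditional type of $y^{(b)}$ given $x^{(b)}$. The box draws $\theta$ and computes the state from $\widehat\bQ=(\widehat\mQ^1,\ldots,\widehat\mQ^B)$ as the blocks arrive. It draws $x^{(b)}$ uniformly from the sequences of type $\mP^b$, which requires only the earlier blocks. At the end it gives each accepting node its true messages, and gives every other node $\perp$. Thus
\begin{align}
\mG(x,\widehat w\mid w,y)=\sum_\lambda\varphi_\lambda(\widehat\bQ)\,u^\lambda(x)\,h^\lambda(\widehat w\mid w), \label{eq:G}
\end{align}
where $u^\lambda$ is the product of the uniform pmfs on the $B$ type classes, and $h^\lambda$ is the indicator of the estimates just described. Terms with $u^\lambda(x)=0$ are zero.

\subsection{Validity analysis}
We show that $\|\osc_t\mG\|_\sigma\to0$ as $\ell\to\infty$, for each truncation $t$ and each schedule $\sigma$ of $t$. Extend $\sigma$ to a schedule $\overline\sigma$ of all ports, with the retained ports first.

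Call a state \emph{early} if there is an accepting node $k$ whose last port is retained and precedes, in $\overline\sigma$, the first port of the source of a message destined for $k$. Split \eqref{eq:G} as $\mG=\mG'+\mG''$, where $\mG'$ collects the early states. Since $\osc_t\mG\le\osc_t\mG'+\osc_t\mG''$, we treat the two parts separately.

\paragraph{Early states.} The oscillation of $\mG'_t$ is at most its maximum over the inputs that are not retained. By N2, $\|\osc_t\mG'\|_\sigma\le\|\mG'\|_{\overline\sigma}$. Also, $\mG'$ is bounded by a sum of $\mathrm{poly}(\ell)$ terms
\begin{align}
h^\lambda(\widehat w\mid w)\prod_{b=1}^B\psi_b,\qquad
\psi_b\triangleq\frac{\mathbb{I}\big((x^{(b)},y^{(b)})\text{ has type }\mP^b\mQ^b\big)}{\#\{\text{sequences of type }\mP^b\}}, \label{eq:term}
\end{align}
one for each early $\lambda$ and each sequence $\bQ$ of conditional types with $\varphi_\lambda(\bQ)>0$.

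Fix one term, with accepting set $\cK$. Let $\cE$ be the set of messages that have an accepting destination whose last port precedes the first port of the source. It is nonempty because $\lambda$ is early. The indicator $h^\lambda$ factors over the messages. For $m\in\cE$, all estimates by accepting nodes must agree, and their common value has $M_m$ choices. For $m\notin\cE$, each estimate is determined by the preceding inputs. Hence
\begin{align}
\|h^\lambda\|_{\overline\sigma}\le\prod_{m\in\cE}M_m\le2^{n(R(\cE)-6\gamma)}. \label{eq:msg}
\end{align}

Cut $\overline\sigma$ into $K$ consecutive segments, each beginning with the first port of some node. Let $\pi_b$ be the ordered partition that groups the nodes $k$ according to the segment containing $(k,b)$. For $m\in\cE$, all ports of some accepting destination lie in earlier segments than all ports of the source. Therefore $R(\pi_b,\cK)\ge R(\cE)$ for every $b$.

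Call block $b$ \emph{regular} if $(k,b)$ and $(k,b+1)$ lie in the same segment for every $k$. Each node changes segment fewer than $K$ times. So at most $K^2$ blocks are irregular, and $\pi_b$ changes at most $K^2$ times.

We always have $\|\psi_b\|_{\overline\sigma}\le1$, since $\psi_b$ is bounded by a pmf on $x^{(b)}$. If $b$ is regular and $\pi_b=(U_1,\ldots,U_r)$, then N2 and the counting bounds for types give
\begin{align}
\|\psi_b\|_{\overline\sigma}
&\le\sum_{x^{(b)}_{U_1}}\max_{y^{(b)}_{U_1}}\cdots\sum_{x^{(b)}_{U_r}}\max_{y^{(b)}_{U_r}}\psi_b\notag\\
&\le(\ell+1)^{|\cX|}2^{-\ell H(X)}\prod_{i=1}^r2^{\ell H(X_{U_i}\mid X_{U_{<i}},Y_{U_{<i}})}
=(\ell+1)^{|\cX|}2^{-\ell\Phi_{\pi_b}(\mP^b,\mQ^b)}.
\end{align}
The irregular blocks contribute at most $K^2\log|\cX|\le\gamma B$ to $\sum_b\Phi_{\pi_b}(\mP^b,\mQ^b)$. Lemma \ref{lem:forecast} therefore yields
\begin{align}
\prod_b\|\psi_b\|_{\overline\sigma}\le\mathrm{poly}(\ell)\,2^{-n(R(\cE)-5\gamma)}.
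\end{align}
Together with \eqref{eq:msg} and N1, this gives $\|\mG'\|_{\overline\sigma}\le\mathrm{poly}(\ell)\,2^{-n\gamma}\to0$.

\paragraph{The remaining states.} Let $S_b=\{k\colon t_k\ge b\}$. In block $b$, the retained variables are $x^{(b)}_{S_b}$ and $y^{(b)}_{S_{b+1}}$. Fix all inputs $(w,y)$ of the box and its retained outputs. Then
\begin{align}
\mG''_t=\sum_{\lambda\text{ not early}}u^\lambda_t\,h^\lambda_t\;\E_\lambda[\varphi_\lambda(\widehat\bQ)], \label{eq:Gt}
\end{align}
where $\E_\lambda$ averages over the other components of $x$, drawn from $u^\lambda$ conditionally on the retained ones. We may assume that some $u^\lambda_t$ is positive.

Let $\check\mQ^b(\cdot\mid x)$ be the empirical distribution of $y^{(b)}$ on the positions where $x^{(b)}_{S_b}$ equals $x_{S_b}$. By P1 these positions exist. The channel $\check\mQ^b$ does not depend on $\lambda$, and depends on $x$ only through $x_{S_b}$.

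If $u^\lambda_t>0$, then under $\E_\lambda$ the positions carrying the symbol $x$ form a uniformly random subset, of size $\ell\mP^b(x)$, of the positions carrying $x_{S_b}$. So $\widehat\mQ^b(y\mid x)$ has mean $\check\mQ^b(y\mid x)$ and variance at most $1/(\ell\mP^b(x))$. There are finitely many states, and each $\varphi_\lambda$ is uniformly continuous. Hence there is a sequence $\eta_\ell\to0$, independent of all inputs and outputs, such that
\begin{align}
\Big|\mG''_t-\sum_{\lambda\text{ not early}}\varphi_\lambda(\check\bQ)\,u^\lambda_th^\lambda_t\Big|\le\eta_\ell\sum_{\lambda\text{ not early}}u^\lambda_th^\lambda_t. \label{eq:approx}
\end{align}

We claim that the sum on the left depends only on retained variables. It equals
\begin{align}
\E_\theta\big[\mathbb{I}(\lambda\text{ not early})\,u^\lambda_th^\lambda_t\big],\qquad\lambda=\epsilon\lfloor z(\check\bQ)/\epsilon+\theta\rfloor.
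\end{align}
If $\lambda$ is not early, every message delivered at a retained port was entered at a preceding port, so $h^\lambda_t$ involves only retained messages. By P2, the bracket depends on $\lambda$ only through $\lambda_{b,U}$ with $U\subseteq S_b$ and $\lambda_k$ with $k\in S_{B+1}$. It remains to check the corresponding coordinates of $z(\check\bQ)$.

For $k\in S_{B+1}$, apply Lemma \ref{lem:local}(ii) with $S_1\supseteq\cdots\supseteq S_{B+1}$. It shows that $z_k$ is determined by the marginals $\check\mQ^b_{S_{b+1}}$, which are functions of retained variables.

For $U\subseteq S_b$, consider the summand of $z_{b,U}$ for an interval $\cI=\cI_j(b)$. It is constant if $\cI$ has no predecessor. Otherwise let $b_1<\cdots<b_{d+1}\le b$ be the first blocks of $\cJ_1(\cI),\ldots,\cJ_d(\cI),\cI$. The channel $\check\mQ^{\cJ_i(\cI)}$ depends only on $x_{S_{b_i}}$. Its marginal on $S_{b_{i+1}}$ is a function of retained variables, because $S_{b_{i+1}}\subseteq S_{b'+1}$ for all $b'\in\cJ_i(\cI)$. Lemma \ref{lem:local}(ii), applied with $S_{b_1}\supseteq\cdots\supseteq S_{b_{d+1}}\supseteq U$, proves the claim.

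It follows from \eqref{eq:approx} that $\osc_t\mG''\le2\eta_\ell\sum_{\lambda\text{ not early}}u^\lambda_th^\lambda_t$. Each summand has $\sigma$-norm $1$, since $u^\lambda_t$ is a pmf and each estimate is determined by preceding inputs. Thus $\|\osc_t\mG''\|_\sigma\to0$.

The number of ports is fixed, so Lemma \ref{lem:repair} now provides an NS box $\mZ\ge(1-o(1))\mG$.

\subsection{Reliability analysis}
Run $\mG$ over the channel $\mN$. By P1, every $x\in\cX$ occupies a fraction of each block that is bounded away from zero. The law of large numbers gives $\widehat\mQ^b\to\mN$, and hence $f_k(\widehat\mQ^b)\to0$, in probability for all $b$ and $k$. By \eqref{eq:round}, all nodes accept with probability tending to one, and then all estimates are correct.

By \eqref{eq:joint}, the success probability is a linear function of the box with nonnegative coefficients. It therefore tends to one for $\mZ$ as well. Finally, $\mZ$ defines a coding scheme: node $k$ queries port $(k,b)$ at the start of block $b$, sends the returned symbols one at a time, and at the end replaces $\perp$ by $1$. The outputs of a node up to any time come from ports already queried by that time, so \eqref{eq:NS} is inherited. Other blocklengths are handled by idling for a bounded number of channel uses. \hfill\qed

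\section{Conclusion}
Under NS assistance, the only obstacles to reliable communication over a discrete memoryless network are the ordered-partition bounds \eqref{eq:main}. For single-hop networks, and for the multi-hop classes in Theorem \ref{thm:explicit}, they give finite-dimensional formulas. For a general network, Theorem \ref{thm:main} involves no blocklength, but it does optimize over a function on $\cQ$. We do not know whether this optimization always has a finite-dimensional equivalent. Messages known in advance to several nodes are outside our model, and are another natural next step.

\appendix

\section{Proof of Lemma \ref{lem:repair}}\label{app:repair}
Regard a function of $o_t$ as a function of $o$ by multiplying it by the uniform pmf on the other outputs. Let $\Pi_{k,j}$ sum over the outputs of the ports $(k,j')$ with $j'>j$ and replace them by uniform ones, and set $\Pi_{k,-1}=0$. These operators commute, preserve nonnegativity, and satisfy $\Pi_{k,j}\Pi_{k,j'}=\Pi_{k,\min\{j,j'\}}$. As in the Hoeffding decomposition \cite{Hoeffding}, put
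\begin{align}
\Pi_t=\prod_k\Pi_{k,t_k},\qquad\Delta_t=\prod_k(\Pi_{k,t_k}-\Pi_{k,t_k-1}).
\end{align}
Then $\Pi_t\mG=\mG_t$, $\sum_t\Delta_t=\mathrm{id}$ and $\Delta_t\Pi_t=\Delta_t$. Also, $\Pi_t\Delta_{t'}$ equals $\Delta_{t'}$ if $t'\le t$ coordinatewise, and equals $0$ otherwise.

Let $e_S$ be the indicator vector of $S\subseteq[K]$, and let $|t|=\sum_kt_k$. Let $\underline\mG_t$ be the minimum of $\mG_t$ over the inputs that are not retained. By downward induction on $|t|$, define functions of $(o_t,a_t)$ by
\begin{align}
\Psi_t\triangleq\osc_t\mG+\sum_{k\colon t_k<T}\ \max_{a_{k,t_k+1}}\ \sum_{o_{k,t_k+1}}\Psi_{t+e_{\{k\}}}.
\end{align}
Then $0\le\mG_t-\underline\mG_t\le\Psi_t$, and $\Pi_{t'}\Psi_t\le\Psi_{t'}$ for $t'\le t$. Unrolling the recursion and using subadditivity gives $\Psi_0\le\sum_{t,\sigma}\|\osc_t\mG\|_\sigma\le\nu\eta$, where the number $\nu$ of pairs $(t,\sigma)$ depends only on $K$ and $T$.

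Let $c_t=2^{K(KT-|t|)}$, and define
\begin{align}
\mZ'\triangleq\sum_t\Delta_t\big(\underline\mG_t+c_t\Psi_t\big).
\end{align}
The function $\Pi_t\mZ'$ consists of the terms indexed by $t'\le t$, so it depends on $a$ only through $a_t$. Taking $t=0$ shows that $\mZ'$ has total mass $1+c_0\Psi_0$ for every input.

We show that $\mZ'\ge\mG$. Since $\mG=\sum_t\Delta_t\mG_t$, we have $\mZ'-\mG=\sum_t\Delta_tD_t$ with $D_t=\underline\mG_t+c_t\Psi_t-\mG_t$. Here $0\le(c_t-1)\Psi_t\le D_t\le c_t\Psi_t$. Omitting terms whose index is not a truncation,
\begin{align}
\Delta_tD_t=\sum_{S\subseteq[K]}(-1)^{|S|}\Pi_{t-e_S}D_t\ge(c_t-1)\Psi_t-c_t\sum_{S\ne\emptyset}\Psi_{t-e_S}.
\end{align}
Sum over $t$ and collect the coefficient of each $\Psi_t$. It is $0$ if $|t|=KT$. Otherwise it is at least
\begin{align}
c_t-1-(2^K-1)2^{-K}c_t=2^{-K}c_t-1\ge0.
\end{align}
Thus $\mZ'\ge\mG\ge0$, and $\mZ=\mZ'/(1+c_0\Psi_0)$ is the required NS box, with $c=c_0\nu$. \hfill\qed

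\section{Proof of Lemma \ref{lem:local}}\label{app:local}
Fix $x^\circ\in\cX$ and $y^\circ\in\cY$. For $V\supseteq U$, let $\mQ[V]$ be the channel that draws $Y_V$ from $\mQ_V(\cdot\mid x_V,x^\circ_{V^c})$ and sets $Y_{V^c}=y^\circ_{V^c}$. For $k\notin V$, define the \emph{influence} $\iota_k(\mQ,V)$ as the largest total variation distance between $\mQ_V(\cdot\mid x)$ and $\mQ_V(\cdot\mid x')$, over $x,x'$ that differ only in coordinate $k$.

Suppose that $\iota_k(\mQ,V)<\xi$ for all $k\notin V$. The channel
\begin{align}
\mQ'(y\mid x)=\mQ_V(y_V\mid x_V,x^\circ_{V^c})\,\mQ(y_{V^c}\mid x,y_V),
\end{align}
with undefined conditionals chosen arbitrarily, satisfies $\|\mQ-\mQ'\|\le K\xi$. The set $V$ is autonomous for $\mQ'$ and $\mQ'_V=\mQ[V]_V$, so $f(\mQ')=f(\mQ[V])$. By uniform continuity of $f$, we can fix $\xi>0$ so that our supposition implies $|f(\mQ)-f(\mQ[V])|\le\epsilon/2$.

Define random sets backwards, starting from $V_{d+1}=U$. Obtain $V_i$ from $V_{i+1}$ by adding each $k\notin V_{i+1}$ independently with probability $\min\{1,\iota_k(\mQ^i,V_{i+1})/\xi\}$. Let
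\begin{align}
F(\mQ^1,\ldots,\mQ^d)\triangleq\E\Big[\frac1d\sum_{i=1}^df\big(\mQ^i[V_{i+1}]\big)\Big].
\end{align}
The transition probabilities are continuous, so $F$ is continuous. At each step where some influence is at least $\xi$, the set grows. This happens at most $K$ times, so the error in (i) is at most $\epsilon/2+K/d\le\epsilon$.

For (ii), suppose that $V_{i+1}\subseteq S_{i+1}$, which holds for $i=d$. Nodes outside $S_i$ have zero influence under $\mQ^i$, so $V_i\subseteq S_i$. Both the transition probabilities at this step and the channel $\mQ^i[V_{i+1}]$ are determined by $\mQ^i_{S_{i+1}}$. Downward induction completes the proof. \hfill\qed

\section{Proof of Lemma \ref{lem:forecast}}\label{app:forecast}
There is a constant $\Lambda>0$ such that, for all $\pi,\cK,\mQ,\mQ'$,
\begin{align}
\Phi_\pi(p(\mQ'),\mQ)\ge R(\pi,\cK)-\gamma-\Lambda\Big(\|\mQ-\mQ'\|+\sum_{k\in\cK}\rho_k(\mQ)\Big). \label{eq:penalty}
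\end{align}
Indeed, where the expression in parentheses vanishes, \eqref{eq:main} shows that the left side is at least $R(\pi,\cK)$. That expression is therefore bounded away from zero on the compact set where the left side is at most $R(\pi,\cK)-\gamma$.

Choose $\beta$ so that a change of $2\beta$ in $\mP$, in total variation, changes every $\Phi_\pi(\mP,\mQ)$ by at most $\gamma$. Then choose $\epsilon$ with $2\cdot3^K\epsilon<\beta/|\cX|$ and $5K\Lambda\epsilon\le\gamma$.

Let $b\in[B]$, $j\in[g-1]$ and $i\in[d]$ be independent and uniform. Put $\cI=\cI_j(b)$ and $\cJ=\cJ_i(\cI)$, and let $\pi_{\cI}$ be the partition of the first block of $\cI$. Given $(\cI,i)$, the block $b$ is uniform on $\cI$. Each level $j\le g-1$ has at least $d$ intervals, so the partition is constant on $\cI$ except with probability at most $K^2/d$. Using P1, concavity in the input distribution, and then convexity in the channel,
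\begin{align}
\E\,\Phi_{\pi_b}(\mP^b,\mQ^b)
&\ge\E\,\Phi_{\pi_b}(p(\mQ^{\cJ}),\mQ^b)-\gamma\notag\\
&\ge\E\,\Phi_{\pi_{\cI}}(p(\mQ^{\cJ}),\mQ^{\cI})-\gamma-\frac{K^2\log|\cX|}{d}.
\end{align}
For $k\in\cK$, convexity of $\rho_k$ and \eqref{eq:round} give $\E\rho_k(\mQ^{\cI})\le\E f_k(\mQ^b)\le5\epsilon$. Thus \eqref{eq:penalty} yields
\begin{align}
\E\,\Phi_{\pi_b}(\mP^b,\mQ^b)\ge\min_bR(\pi_b,\cK)-3\gamma-\frac{K^2\log|\cX|}{d}-\Lambda\,\E\|\mQ^{\cI}-\mQ^{\cJ}\|. \label{eq:almost}
\end{align}

We bound the last term by the multiscale argument of \cite{Drucker,QiaoValiant}. The sequence $\mQ^{\cI_g(b)},\ldots,\mQ^{\cI_0(b)}$ is a martingale whose squared Euclidean norm is at most $|\cX|$. Put $\alpha_s=\E\|\mQ^{\cI_{s-1}(b)}-\mQ^{\cI_s(b)}\|$. The increments are orthogonal, and our distance is at most $\sqrt{|\cY|}$ times the Euclidean one. Hence $\sum_{s=1}^g\alpha_s^2\le|\cX||\cY|$.

Except with probability $1/d$, the interval $\cI$ has a predecessor with the same parent. Apply the triangle inequality along the path from $\cJ$ to that predecessor, then to the parent, and then to $\cI$. This gives
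\begin{align}
\E\|\mQ^{\cI}-\mQ^{\cJ}\|\le\frac1d+\frac1{g-1}\sum_{s=1}^{g-1}(\alpha_s+2\alpha_{s+1})\le\frac1d+\frac{3\sqrt{g|\cX||\cY|}}{g-1}.
\end{align}
For large $d$ and $g$, the last two terms of \eqref{eq:almost} total at most $\gamma$, uniformly in $\bQ$. Since $B\ge d$, this also ensures $K^2\log|\cX|\le\gamma B$. \hfill\qed

\section{Proof of Theorem \ref{thm:main}: Converse}\label{app:converse}
A scheme can be run over any channel $\mQ\in\cQ$, by replacing $\mN$ with $\mQ$ in \eqref{eq:joint}. Denote the resulting law by $\Pr_{\mQ}$. As in other NS converses \cite{Matthews,FFMAC,YJBC}, we compare two such laws.

\begin{lemma}[Autonomous sets]\label{lem:auto}
Let $C$ be autonomous for $\mQ$. Write $w_C$ for the messages with source in $C$, and $\widehat w_C$ for the estimates made in $C$. Then
\begin{align}
\Pr\nolimits_{\mQ}(w,x_C^n,y_C^n,\widehat w_C)=\Big(\prod_mM_m\Big)^{-1}\mZ(x_C^n,\widehat w_C\mid w_C,y_C^n)\prod_{i=1}^n\mQ_C(y_{C,i}\mid x_{C,i}).
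\end{align}
\end{lemma}
\begin{proof}
Sum first over $\widehat w_{C^c}$. By \eqref{eq:NS}, the box factor no longer depends on $y_{C^c,n}$. Summing over that variable turns $\mQ(y_n\mid x_n)$ into $\mQ_C(y_{C,n}\mid x_{C,n})$. Now $x_{C^c,n}$ occurs only in the box factor, and summing over it removes the dependence of that factor on $y_{C^c,n-1}$. Continue backwards. The final sum, over $x_{C^c,1}$, removes the dependence on $w_{C^c}$.
\end{proof}

Consider a scheme of length $n$ with error probability $P_e<1/K$ over $\mN$. Define
\begin{align}
p(\mQ)(x)\triangleq\frac1n\sum_{i=1}^n\Pr\nolimits_{\mQ}(X_i=x).
\end{align}
This is a polynomial in $\mQ$, and it satisfies \eqref{eq:policy} by Lemma \ref{lem:auto}. So $p$ is an input policy.

Fix $\pi=(U_1,\ldots,U_r)$ and $\mQ$. For each $m\in\cM(\pi,\mQ)$, choose a destination $k(m)$ that witnesses this membership. Let $\Omega$ be the event that $\widehat W_{k(m),m}=W_m$ for all these messages. By Lemma \ref{lem:auto} with $C=\cA_k$, a node $k$ to which $\mQ$ is faithful has the same error probability under $\mQ$ as under $\mN$. Hence $\Pr_{\mQ}(\Omega)\ge1-KP_e$.

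Let $\widetilde\mQ\in\cQ_\pi$ attain the minimum in \eqref{eq:var} for $(p(\mQ),\mQ)$. Apply Lemma \ref{lem:auto} to $\widetilde\mQ$ with $C=U_{<i}$. It shows that under $\widetilde\mQ$, the messages with source in $U_i$ are uniform and independent of $(W_{U_{<i}},\widehat W_{U_{<i}})$. This pair determines the chosen estimates of those messages, and also the correctness of the chosen estimates of all messages with source in $U_{<i}$. Multiplying conditional probabilities over $i$ gives $\Pr_{\widetilde\mQ}(\Omega)=\prod_{m\in\cM(\pi,\mQ)}M_m^{-1}$.

The box factor cancels in the likelihood ratio of the two laws. Data processing applied to the indicator of $\Omega$ therefore gives
\begin{align}
n\Phi_\pi(p(\mQ),\mQ)=nD(\mQ\Vert\widetilde\mQ\mid p(\mQ))=D\big(\Pr\nolimits_{\mQ}\Vert\Pr\nolimits_{\widetilde\mQ}\big)\ge(1-KP_e)\!\!\sum_{m\in\cM(\pi,\mQ)}\!\!\log M_m-1.
\end{align}
So the tuple with entries $\frac1n\max\{0,(1-KP_e)\log M_m-1\}$ satisfies \eqref{eq:main}, as does every smaller nonnegative tuple. Letting $n\to\infty$ with $P_e\to0$ proves the converse. \hfill\qed

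\section{Proofs of Theorem \ref{thm:explicit} and Corollary \ref{cor:cases}}\label{app:explicit}
The regions in Theorem \ref{thm:explicit} are closed, because $\mathcal{P}(\cX)$ is compact. Taking $\mQ=\mN$ in \eqref{eq:main} shows that $\CNS\subseteq\Rdir$ for every network.

\subsection{Single-hop networks}
The set of transmitters has trivial outputs, so it is autonomous for every channel, with the same marginal. By \eqref{eq:policy}, the policies are exactly the constant maps $p\equiv\mP$. The set $\cA_k$ consists of $k$ and some transmitters, so $\mQ$ is faithful to $k$ if and only if $\mQ_{\{k\}}=\mN_{\{k\}}$. The constraints \eqref{eq:main} for $\mQ\in\Gamma$ are thus those of \eqref{eq:singlehop}.

These imply the other constraints. Given $(\pi,\mQ)$, move the receivers to which $\mQ$ is not faithful into a new last part, obtaining $\pi'$. Then $\cM(\pi,\mQ)\subseteq\cM(\pi')$. By the first form of \eqref{eq:Phi}, $\Phi_{\pi'}(\mP,\mQ)\le\Phi_\pi(\mP,\mQ)$, and the left side does not involve the outputs of the moved receivers. Redrawing these outputs from their correct marginal channels gives a channel in $\Gamma$ with the same value of $\Phi_{\pi'}$. This proves (a).

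\subsection{Multi-hop networks}
If $\cA_k=[K]$ for every destination, then $\cM(\pi,\mQ)$ is empty unless $\mQ=\mN$. Constant policies therefore attain $\Rdir$.

For the other two cases, let $\pi^C$ be the restriction of $\pi$ to $C$, followed by the part $C^c$, with empty parts omitted. If $C$ contains every node to which $\mQ$ is faithful, then $\cM(\pi,\mQ)\subseteq\cM(\pi^C)$.

\paragraph{Deterministic networks.} Let $R\in\Rdir$ be attained by $\mP$. With $f_k$ as in \eqref{eq:fk} and $\theta\in(0,1)$, put $C(\mQ,\theta)=\{k\colon f_k(\mQ)<\theta\}$. Let $\mP[C]$ draw $X_C$ from $\mP_C$ and set the other inputs to fixed symbols. Then
\begin{align}
p(\mQ)\triangleq\int_0^1\mP[C(\mQ,\theta)]\,d\theta
\end{align}
is an input policy, since each $f_k$ is continuous and $\{k\}$-local.

Fix $C=C(\mQ,\theta)$. It contains all nodes to which $\mQ$ is faithful. If $k'\in\cA_k$, then $\cA_{k'}\subseteq\cA_k$ and $f_{k'}\le f_k$, so $C$ contains $\cA_k$ whenever it contains $k$. Since $\mN$ is deterministic, $C$ is autonomous for $\mN$, and a union bound gives $\|\mQ_C-\mN_C\|\le K\delta$. Deleting the outputs outside $C$ from the first form of \eqref{eq:Phi}, and using uniform continuity,
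\begin{align}
\Phi_\pi(\mP[C],\mQ)\ge\Phi_{\pi^C}(\mP[C],\mQ)\ge\Phi_{\pi^C}(\mP,\mN)-\zeta\ge R(\cM(\pi,\mQ))-\zeta,
\end{align}
where $\zeta\to0$ as $\delta\to0$, uniformly in $\mQ$ and $\theta$. By concavity, the same bound holds for $p(\mQ)$. So the rates $\max\{0,R_m-\zeta\}$ satisfy \eqref{eq:main}, and $R\in\CNS$.

\paragraph{Independent links.} Here $\mN=\prod_e\mN_e(y_e\mid x_e)$, where $x_e$ is a component of the input of the tail of link $e$, and $y_e$ is a component of the output of its head. Let $\operatorname{cap}(\pi)$ be the total capacity of the links whose head lies in an earlier part than their tail. Replacing the outputs of these links by independent samples from their capacity-achieving output distributions gives a channel in $\cQ_\pi$. So \eqref{eq:var} shows that $\Phi_\pi(\mP,\mN)\le\operatorname{cap}(\pi)$ for every $\mP$.

Conversely, suppose that $R(\cM(\pi))\le\operatorname{cap}(\pi)$ for all $\pi$. Let $p\equiv\mP$ be the product of capacity-achieving input distributions. Given $\mQ$, let $C$ be the union of the sets $\cA_k$ over the nodes $k$ to which $\mQ$ is faithful. No link of positive capacity enters $C$ from outside, and every link with head in $C$ has the correct marginal law under $\mQ$. Since the link inputs are independent,
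\begin{align}
\Phi_\pi(\mP,\mQ)\ge\sum_i\ \sum_{e\text{ from }U_i\text{ to }U_{<i}}I(X_e;Y_e)\ge\operatorname{cap}(\pi^C)\ge R(\cM(\pi,\mQ)).
\end{align}
This proves (b). \hfill\qed

\subsection{Proof of Corollary \ref{cor:cases}}
For (i), $\Phi_\pi=I(X;Y_{\cK})$, where $\cK$ is the set of receivers that precede the transmitter. For (ii), $\Gamma=\{\mN\}$ and $\Phi_\pi=I(X_S;Y\mid X_{S^c})$, where $S$ is the set of senders that follow the receiver.

For (iii), call the transmitters $s_1,s_2$ and the receivers $r_1,r_2$. The partitions $(\{r_1,s_2\},\{s_1,r_2\})$ and $(\{r_1\},\{s_1,r_2\},\{s_2\})$ and their mirror images give the four inequalities. The first form of \eqref{eq:Phi} shows that the other partitions are redundant. If $r_1$ precedes $s_1$, then $\Phi_\pi\ge I(X_1;Y_1\mid X_2)$ wherever $s_2$ lies. If in addition $r_2$ precedes $s_2$, and $s_1$ is no later than $s_2$, then $\Phi_\pi\ge I(X_1;Y_1)+I(X_2;Y_1,Y_2\mid X_1)$. The remaining cases are symmetric.

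For (iv), if the destination lies in $U_i$, then $\Phi_\pi\ge I(X_{U_{>i}};Y_{U_{\le i}}\mid X_{U_{\le i}})$. Thus two-part partitions suffice, and $\Rdir$ is the cut-set bound. Theorem \ref{thm:explicit}(b) applies if $\cA_3=[3]$. Otherwise the cut-set bound is either zero or the capacity of the direct link, and is attained classically.

For (v), the stated region is $\Rdir$. If $\cA_k\ne[2]$, the message destined for $k$ has rate zero throughout $\Rdir$ and can be deleted. Theorem \ref{thm:explicit}(b) applies to the remaining messages. \hfill\qed

\end{document}
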